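\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\lie}{\mathfrak{h}}
\newcommand{\hol}{\mathfrak{g}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Poin}{Poin}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dlog}{dlog}

\title{Koszul supersolvable toric arrangements}
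\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bibby, Cohen and Delucchi proved that the complement of a strictly supersolvable toric arrangement has Koszul cohomology, and they determined the lower central series Lie algebra of its fundamental group. We replace strictness by a combinatorial condition that is both necessary and sufficient. The cohomology of a supersolvable toric arrangement is Koszul if and only if it is quadratic, if and only if every layer of codimension one in another layer is cut out of it by a single hypersurface. In that case the integral lower central series Lie algebra is torsion-free and has an explicit quadratic presentation, and the lower central series formula holds. Among supersolvable arrangements, the condition is equivalent to strict supersolvability in rank two and is strictly weaker in every higher rank.
\end{abstract}

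\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
The complement of a supersolvable hyperplane arrangement is an iterated bundle of punctured lines, with monodromy acting trivially on homology. From this, Falk and Randell \cite{FR} derived a formula for the lower central series (LCS) ranks of the fundamental group. Shelton and Yuzvinsky \cite{SY} explained the formula by showing that the cohomology ring is Koszul. Their question whether Koszulity forces supersolvability was recently answered in the negative by Le, Lowen and McCullough \cite{LLM}.

For toric arrangements, a new difficulty comes from disconnected intersections. The cohomology ring is known \cite{CD,CDDMP}, but it need not be generated in degree one; Pagaria \cite[\S9]{Pag} gives a test for this in terms of ranks of matrices. Bibby and Delucchi \cite{BD} distinguish \emph{supersolvable} arrangements, whose complements are iterated bundles, from \emph{strictly supersolvable} ones, where the bundles can be chosen so that the monodromy does not permute the punctures. They prove the LCS formula for the second class. Bibby, Cohen and Delucchi \cite{BCD} use the pure braid monodromy of a strictly supersolvable arrangement to find quadratic presentations of the integral LCS Lie algebra and of the cohomology ring, and to prove that the latter is Koszul \cite[Theorems 4.1.2 and 4.2.1, Corollary 4.2.2]{BCD}. Chordal graphic arrangements had been treated rationally in \cite{BH}.

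These arguments depend on an almost-direct product decomposition of the fundamental group, which the bundles do not provide once punctures are permuted. Some hypothesis is certainly needed, since Delucchi and Marmo \cite{DM} construct supersolvable arrangements whose cohomology is not generated in degree one. The problem is therefore to decide exactly which supersolvable toric arrangements have Koszul cohomology, and to compute their LCS Lie algebras. We solve it here.

\subsection{Overview and structure of the paper}
Call a toric arrangement $\A$ \emph{principal} if, whenever a layer $X$ has codimension one in a layer $L$, we have $X=H\cap L$ for some $H\in\A$. Our main result, Theorem \ref{thm:main}, says that for a supersolvable toric arrangement
\[
\text{principal}\iff\text{quadratic cohomology over some field}\iff\text{Koszul cohomology over every field}.
\]
For these arrangements we present the integral cohomology ring (Corollary \ref{cor:ring}) and the integral LCS Lie algebra. We also show that this Lie algebra is torsion-free, that the LCS formula holds, and that the fundamental group is residually torsion-free nilpotent (Theorem \ref{thm:lcs}). Every strictly supersolvable arrangement is principal. Unlike \cite{BCD}, we do not assert that the Lie algebra is an iterated semidirect product of free Lie algebras.

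Section \ref{sec:arr} contains the definitions and a classification in rank two (Lemma \ref{lem:rank2}), on which both directions of the main theorem rest.

Section \ref{sec:top} concerns arbitrary toric arrangements. We construct bundles with fibers of any dimension and transfer Koszulity along them (Corollary \ref{cor:transfer}). This is the toric counterpart of results of Paris \cite{Par}, Falk and Proudfoot \cite{FP}, and \cite[Theorem B]{LLM}. We then present the holonomy Lie algebra and extract two obstructions to quadraticity (Proposition \ref{prop:obstruction}).

Section \ref{sec:principal} is the core of the paper. Suppose that the top bundle of a principal supersolvable arrangement permutes punctures. We show that the arrangement has a cyclic symmetry, and that its complement admits a second fibration whose fiber is unchanged on dividing by this symmetry (Theorem \ref{thm:descent}). This allows an induction, although the new fiber need not be supersolvable.

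Section \ref{sec:examples} gives principal supersolvable arrangements of every rank at least three that are not strictly supersolvable. It also gives a rank two arrangement with Koszul cohomology that is not supersolvable at all.

\section{Arrangements and modular subtori}\label{sec:arr}

\subsection{Toric arrangements}
Let $T\cong(\C^\times)^d$ be a complex torus with character lattice $\Gamma$. Subtori are connected, and $K^\circ$ denotes the identity component of an algebraic subgroup $K$. A coset of a subtorus is regarded as a torus by choosing an origin.

\begin{definition}
A \textbf{toric arrangement} is a finite set $\A$ of hypersurfaces $H=\{\chi_H=c_H\}$, with $\chi_H\in\Gamma$ primitive and $c_H\in\C^\times$. Its \textbf{complement} is $M(\A)=T\smallsetminus\bigcup_{H\in\A}H$. A \textbf{layer} is a connected component of an intersection of members of $\A$; this includes $T$. Layers of dimension zero and one are called \textbf{points} and \textbf{curves} of $\A$. If $\A$ has a point, it is \textbf{essential}, of \textbf{rank} $d$.
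\end{definition}

The arrangements of \cite{BCD}, which consist of all components of the kernels of some characters, are a special case. Every complement is the product of a torus with the complement of an essential arrangement.

Each layer $L$ is a coset of a subtorus $T_L$. It is invariant under a subgroup $K$ exactly when $K\subseteq T_L$, and then every layer containing $L$ is also $K$-invariant. Layers $L,L'$ are \textbf{parallel} if $T_L=T_{L'}$. If $\chi_H$ is nontrivial on $T_L$, then $H\cap L$ is a nonempty union of parallel layers of codimension one in $L$. It is connected exactly when $\chi_H$ is primitive on $T_L$.

The \textbf{restriction} $\A^L$ is the arrangement in $L$ formed by the layers of codimension one in $L$. Its layers are the layers of $\A$ contained in $L$. For a subtorus $W$, the \textbf{quotient} $\A/W$ is the arrangement in $T/W$ formed by the images of the $W$-invariant members of $\A$. Its layers are the images of the $W$-invariant layers. A \textbf{rank two minor} of $\A$ is an arrangement $\A^L/T_X$, where $X$ is a layer of codimension two in the layer $L$. Rank two minors are essential, as are restrictions of essential arrangements.

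\subsection{Supersolvability}

\begin{definition}\label{def:ss}
A subtorus $Z$ is \textbf{modular} for $\A$ if $LZ$ is a layer for every layer $L$. It is \textbf{strict} if it is modular and $T_L\cap Z$ is connected for every layer $L$. An essential arrangement is \textbf{supersolvable} if $T$ has a complete flag of modular subtori, and \textbf{strictly supersolvable} if $T$ has a complete flag of strict subtori.
\end{definition}

Let $Y$ be a one-dimensional subtorus. We call $Y$-invariant layers \textbf{vertical}. The other members $H\in\A$ are \textbf{horizontal}, of \textbf{degree} $|T_H\cap Y|$. A horizontal member is a \textbf{section} if its degree is one and a \textbf{multisection} otherwise.

\begin{remark}\label{rem:BD}
Definition \ref{def:ss} agrees with \cite[Definition 2.2.1]{BCD}. Indeed, $Y$ is modular exactly when each component of an intersection of two distinct horizontal members lies in a vertical member, which is the M-ideal condition. Necessity is clear. Conversely, the condition lets us write any nonvertical layer $L$ as a component of $H\cap L'$ with $H$ horizontal and $L'$ a vertical layer, and then $LY=L'$. A modular $Y$ is strict exactly when there are no multisections, which is the TM-ideal condition. Finally, if $Y$ is modular (resp.\ strict) and $Y\subseteq Z$, then $Z$ is modular (resp.\ strict) for $\A$ if and only if $Z/Y$ is so for $\A/Y$. This follows from $LZ=(LY)Z$ and $(T_L\cap Z)/(T_L\cap Y)\cong(T_LY\cap Z)/Y$.
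\end{remark}

\begin{lemma}\label{lem:minors}
If $Z$ is modular (resp.\ strict) for $\A$, then so are $(Z\cap T_L)^\circ$ for $\A^L$ and $ZW/W$ for $\A/W$. Hence supersolvability and strict supersolvability pass to restrictions and to essential quotients.
\end{lemma}
\begin{proof}
For a layer $X\subseteq L$, the set $X(Z\cap T_L)^\circ$ is a component of $XZ\cap L$, and $T_X\cap Z\cap T_L=T_X\cap Z$. For a $W$-invariant layer $X$, the layer $XZ$ is $W$-invariant, and $T_X\cap ZW=(T_X\cap Z)W$.
\end{proof}

Note that the quotient of an essential arrangement by a modular subtorus is essential.

\subsection{Principal arrangements}

\begin{definition}
An arrangement $\A$ is \textbf{principal} if for every layer $L$ and every $X\in\A^L$ there is $H\in\A$ with $H\cap L=X$.
\end{definition}

This depends only on the poset of layers, ordered by reverse inclusion: whenever $X$ covers $L$, it must be the only minimal upper bound of $L$ and some atom.

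\begin{lemma}\label{lem:principal}
If $\A$ is principal, then so are its restrictions and quotients, and every layer is the intersection of the members containing it. Conversely, if all rank two minors of $\A$ are principal, then $\A$ is principal.
\end{lemma}
\begin{proof}
Let $H\cap L=X$. If $L\subseteq L'$, the component of $H\cap L'$ containing $X$ also cuts $X$ out of $L$. If $X$ is $W$-invariant, so is $H$. This handles restrictions and quotients. The next claim follows by descending a maximal chain of layers from $T$.

For the converse, let $X\in\A^L$ and induct on $\codim L$, the case $L=T$ being trivial. Choose a layer $L'$ with $L\in\A^{L'}$. Since $\A^{L'}/T_X$ is principal, $X=X'\cap L$ for some $X'\in\A^{L'}$. By induction $X'=H\cap L'$ for some $H\in\A$, and so $X=H\cap L$.
\end{proof}

\begin{example}
The arrangement $x=1$, $y=1$, $xy=1$, $x=y$ has the points $(1,1)$ and $(-1,-1)$. Both lie on the subtorus $xy=1$, which is therefore modular. The two curves through $(-1,-1)$ also pass through $(1,1)$. So this arrangement is supersolvable but not principal.
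\end{example}

\subsection{Rank two}
A principal arrangement of rank two has the following properties.
\begin{itemize}
\item[(P)] Every point is the intersection of the curves containing it.
\item[(C)] Every curve meets some other curve in exactly one point.
\end{itemize}

\begin{lemma}\label{lem:rank2}
Let $\A$ be an essential arrangement of rank two satisfying \textup{(P)} and \textup{(C)}. Let $Y$ be a one-dimensional modular subtorus that is not strict. Then there are coordinates $(x,y)$ with $Y=\{x=1\}$, and an integer $n\ge2$, such that:
\begin{enumerate}
\item every section has the form $y=c$, and every multisection has the form $y^n=cx^{\pm1}$;
\item every point lies on a section;
\item the subgroup of order $n$ of $Y$ permutes the sections.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose coordinates with $Y=\{x=1\}$, and let the vertical curves be $x=s$ for $s\in\Sigma$. By modularity, $\Sigma\ne\emptyset$ and the points of $\A$ are exactly the points of horizontal curves with $x\in\Sigma$. A horizontal curve of degree $a$ has an equation $y^a=cx^b$ with $\gcd(a,b)=1$.

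Fix a multisection $H_0$ and a prime $\ell$ dividing its degree $a_0$. After a translation, $(1,1)$ is a point of $\A$ on $H_0$. Then $H_0$ is given by $y^{a_0}=x^{b_0}$ with $\ell\nmid b_0$. Call a horizontal curve \emph{low} if its degree is prime to $\ell$. All other curves are invariant under the subgroup of order $\ell$ of $Y$, so by (P) every point lies on a low curve.

We claim that the low curves are all parallel. Let $E$ be the group of those $z\in\C^\times$ for which $z^k$ lies in the group $\langle\Sigma\rangle$ generated by $\Sigma$, for some $k$ prime to $\ell$. If $(x,y)$ is a point of $\A$ on a low curve $y^a=cx^b$, then $y\in E$ if and only if $c\in E$. So the property $c\in E$ holds for a low curve through $(1,1)$, and it passes from a low curve to any low curve that is not parallel to it. If the claim fails, the property holds for all low curves, and thus every point of $\A$ has $y\in E$.

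Applied to the points on $H_0$, this shows that $E$ contains all $a_0$-th roots of $s^{b_0}$ for each $s\in\Sigma$. The elements $s^{b_0}$ span the $\mathbb F_\ell$-vector space $E/E^\ell$, so $E=E^\ell$. Taking $s=1$, we see that $E$ contains a primitive $\ell$-th root of unity. Hence $E$ contains all roots of unity of $\ell$-power order. By the definition of $E$, these lie in the finitely generated group $\langle\Sigma\rangle$, which is absurd. The claim follows.

By (C) for a vertical curve, there is a section. Multiplying $y$ by a power of $x$, we may assume that it has the form $y=c$. By the claim, the low curves are exactly the sections, and they all have this form. This proves (2).

A multisection $H=\{y^a=cx^b\}$ meets each section in $|b|$ points. It meets a vertical curve in $a$ points, and another multisection $y^{a'}=c'x^{b'}$ in $|ab'-a'b|$ points. The last two numbers are divisible by $\ell$, so (C) forces $b=\pm1$. By (2), the $a|\Sigma|$ points of $\A$ on $H$ are then in bijection with the sections. Thus $a$ is independent of $H$, proving (1). The subgroup of order $a$ of $Y$ permutes these points, proving (3).
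\end{proof}

\begin{corollary}\label{cor:rank2}
For a supersolvable arrangement of rank two, the following are equivalent: it is strictly supersolvable; it is principal; it satisfies \textup{(P)} and \textup{(C)}.
\end{corollary}
\begin{proof}
If a one-dimensional subtorus is strict, every point lies on a vertical curve and on a section, and any vertical curve meets any section exactly once. So the arrangement is principal, which implies (P) and (C). Assume (P) and (C), and let $Y$ be modular of dimension one. Either $Y$ is strict, or Lemma \ref{lem:rank2} shows that $\{y=1\}$ is strict.
\end{proof}

\section{Toric arrangement complements}\label{sec:top}

In this section $\A$ is any toric arrangement, $M=M(\A)$, and $M^L=M(\A^L)$. We write $\kk$ for a field.

\subsection{Deletion and restriction}
Let $\omega_H\in H^1(M;\Z)$ be the class of $\frac{1}{2\pi i}\dlog(\chi_H-c_H)$. The next lemma is known; see \cite{CD,DS,Dup}.

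\begin{lemma}\label{lem:delres}
The groups $H^j(M;\Z)$ are free, and $H^1(M;\Z)=H^1(T;\Z)\oplus\bigoplus_H\Z\omega_H$. For $H\in\A$ and $M'=M(\A\smallsetminus\{H\})$, restriction and residue give exact sequences, over $\Z$ or $\kk$,
\[
0\longrightarrow H^j(M')\longrightarrow H^j(M)\longrightarrow H^{j-1}(M^H)\longrightarrow0 .
\]
\end{lemma}
\begin{proof}
We induct on $\dim T$ and then on $|\A|$, adding the assertion that $H^j(M;\QQ)$ is pure of weight $2j$. All is clear for $\A=\emptyset$. The Gysin map $H^{j-1}(M^H)(-1)\to H^{j+1}(M')$ goes from weight $2j$ to weight $2j+2$, so it vanishes rationally. Its target is free, so it vanishes integrally. The assertions follow.
\end{proof}

For a layer $L$ and a member $H\not\supseteq L$, let $e_H\in\kk^{\A^L}$ be the indicator vector of the set of components of $H\cap L$.

\begin{lemma}\label{lem:span}
If $H^*(M;\kk)$ is generated in degree one, then for every layer $L$ the vectors $e_H$ span $\kk^{\A^L}$.
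\end{lemma}
\begin{proof}
For $H\not\supseteq L$, the form defining $\omega_H$ restricts to a class $\omega_H^L\in H^1(M^L)$. Its image in $H^1(M^L)/H^1(L)=\kk^{\A^L}$ is $e_H$. So it suffices to show that $H^*(M^L)$ is generated by $H^1(L)$ and the $\omega_H^L$. This holds for $L=T$. We assume it for $L$ and prove it for $X\in\A^L$.

Let $U=M(\A^L\smallsetminus\{X\})$, so that $H^1(M^L)=H^1(U)\oplus\kk\omega_X$. Every class on $M^L$ has the form $a+\omega_Xb$, with $a,b$ in the algebra generated by $H^1(U)$, and its residue along $X$ is $b|_{M^X}$. The residue map is onto. Therefore $H^*(M^X)$ is generated by the image of the linear map $r\colon H^1(M^L)\to H^1(M^X)$ that is restriction on $H^1(U)$ and kills $\omega_X$.

The map $r$ sends $H^1(L)$ into $H^1(X)$, and sends $\omega^L_H$ to $\omega^X_H$ if $H\not\supseteq X$. If $H\supseteq X$, then modulo $H^1(L)$ the class $\omega_H^L$ is a sum of classes $\omega_{X'}$ with $X'$ parallel to $X$, and $r$ kills all of these.
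\end{proof}

\subsection{Bundles}

\begin{proposition}\label{prop:bundle}
If $Z$ is modular, the projection $M\to M(\A/Z)$ is a fiber bundle. If $Z$ is strict and $F$ is a fiber, then $H^*(M;\kk)\to H^*(F;\kk)$ is onto.
\end{proposition}
\begin{proof}
Write $T=Z\times T'$ and $B=M(\A/Z)\subseteq T'$. If a layer $L$ meets $Z\times B$, then $LZ$ is a layer contained in no member of $\A$. Hence
\begin{equation}\label{eq:transverse}
T_LZ=T .
\end{equation}

As in \cite{DG}, choose a smooth complete toric variety $\widehat Z\supseteq Z$ such that each $\chi_H|_Z$ is nonnegative or nonpositive on each cone of the fan. Then $\chi_H$ extends to an equivariant map $\widehat Z\times T'\to\mathbb P^1$, whose fiber $\widehat H$ over $c_H$ is a smooth closed hypersurface.

Let $q\in\widehat Z\times B$ and $I=\{H\mid q\in\widehat H\}$. For $H\in I$, the character $\chi_H$ is finite and nonzero at $q$, so it factors through the $T$-orbit of $q$, viewed as a quotient torus of $T$. Lifting $q$ to $T$ gives a point of $\bigcap_{H\in I}H$ lying in $Z\times B$. Let $L$ be the component of this intersection through that point. By \eqref{eq:transverse}, every invariant vector field on $T'$ lifts to an invariant vector field on $T$ that is tangent to $T_L$. The lift extends to $\widehat Z\times T'$, where it is tangent to the toric boundary divisors and to $\widehat H$ for all $H\in I$.

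A partition of unity now lifts each smooth vector field on $B$ to a vector field on $\widehat Z\times B$ tangent to all boundary divisors and all $\widehat H$. Since $\widehat Z$ is compact, the flows of such lifts trivialize $M\to B$ locally, as in Ehresmann's theorem.

Let $Z$ be strict. By \eqref{eq:transverse}, the coset $Q$ of $Z$ containing $F$ has the following property: every layer that meets $Q$ does so transversally and in a connected set. We show that $H^*(M)\to H^*(M\cap Q)$ is onto for every arrangement and every coset $Q$ of a subtorus with this property. We induct on $\dim T$ and then on $|\A|$; the case $\A=\emptyset$ is clear.

Take $H\in\A$ and let $M'=M(\A\smallsetminus\{H\})$. If $H\cap Q=\emptyset$, then $M\cap Q=M'\cap Q$ and we are done by induction. Otherwise, the property is inherited by the pairs $(\A\smallsetminus\{H\},Q)$ and $(\A^H,H\cap Q)$. By transversality, restriction to $Q$ maps the sequence of Lemma \ref{lem:delres} to the corresponding sequence for $H\cap Q\subset Q$. The outer maps are onto by induction, so the middle one is onto.
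\end{proof}

A connected graded $\kk$-algebra is \textbf{quadratic} if it has generators of degree one and relations of degree two. It is \textbf{Koszul} if $\kk$ has a linear free resolution over it. Koszul algebras are quadratic. We use the following criterion \cite[Chapter 2, Corollary 5.4]{PP}: if $R\to R'$ is a surjection of connected graded algebras and $R'$ has a linear free resolution over $R$, then $R$ is Koszul if and only if $R'$ is.

\begin{corollary}\label{cor:transfer}
Let $Z$ be strict, and let $F$ be a fiber of $M\to B=M(\A/Z)$. The Poincar\'e polynomials satisfy $\Poin(M)=\Poin(B)\Poin(F)$. If $H^*(B;\kk)$ is Koszul, then $H^*(M;\kk)$ is Koszul if and only if $H^*(F;\kk)$ is.
\end{corollary}
\begin{proof}
By the Leray--Hirsch theorem, $H^*(M)$ is free over $H^*(B)$ and $H^*(F)\cong H^*(M)\otimes_{H^*(B)}\kk$. Tensoring a linear resolution of $\kk$ over $H^*(B)$ with $H^*(M)$ gives a linear resolution of $H^*(F)$ over $H^*(M)$.
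\end{proof}

\subsection{Holonomy Lie algebra}
Let $\partial\colon H_2(M;\Z)\to\bigwedge^2H_1(M;\Z)$ be dual to the cup product. The \textbf{holonomy Lie algebra} $\hol(\A)$ is the quotient of the free Lie algebra on $H_1(M;\Z)$ by the ideal generated by the image of $\partial$. If a map $S^1\times S^1\to M$ sends the two factor circles to classes $a$ and $b$, then $\partial$ sends its fundamental class to $\pm a\wedge b$.

For a layer $L$, let $\Lambda_L=H_1(T_L;\Z)\subseteq\Lambda_T$. Let $t_H\in H_1(M;\Z)$ be the class of a meridian of $H$. For $v\in\Lambda_T$, let $\tau(v)\in H_1(M;\Z)$ be the lift of $v$ on which all $\omega_H$ vanish. Then
\[
H_1(M;\Z)=\tau(\Lambda_T)\oplus\bigoplus_{H\in\A}\Z t_H .
\]
For each layer $L$, fix $\eta_L\in\Lambda_L\otimes\R$ such that $\langle\chi_H,\eta_L\rangle\ne0$ whenever $\chi_H$ is nontrivial on $T_L$. Put
\[
z_L=\sum_{H\supseteq L}t_H,\qquad
\tau_L(v)=\tau(v)+\sum_{\langle\chi_H,\eta_L\rangle>0}\langle\chi_H,v\rangle\,t_H\quad(v\in\Lambda_L).
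\]

\begin{proposition}\label{prop:hol}
For every layer $L$, every member $H\supseteq L$, and all $u,v\in\Lambda_L$, the image of $\partial$ contains $t_H\wedge z_L$, $t_H\wedge\tau_L(v)$ and $\tau_L(u)\wedge\tau_L(v)$. This image is generated by
\begin{equation}\label{eq:rels}
\begin{aligned}
&\tau_T(u)\wedge\tau_T(v)&&(u,v\in\Lambda_T),\\
&t_H\wedge\tau_H(v)&&(H\in\A,\ v\in\Lambda_H),\\
&t_H\wedge z_X&&(H\in\A,\ X\in\A^H).
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
Take an orbit in $L$ of the maximal compact subgroup of $T_L$, and translate it far in the direction $\eta_L$. Call the result $O_L$. On $O_L$, the modulus $|\chi_H|$ is very large if $\langle\chi_H,\eta_L\rangle>0$ and very small if $\langle\chi_H,\eta_L\rangle<0$. So $O_L$ meets only the members containing $L$. Thus $M$ contains the product of $O_L$ with the complement of a central hyperplane arrangement in a small ball transverse to $L$. Counting the winding numbers of the functions $\chi_H-c_H$, we see that a loop of direction $v$ in the first factor has class $\tau_L(v)$. An orbit of scalar multiplication by $S^1$ in the second factor has class $z_L$. This proves the first assertion.

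Let $T^*$ be the complement in $T$ of all layers of codimension two. These have real codimension four, so $H_2(T^*)=H_2(T)$. The pair $(T^*,M)$ gives an exact sequence
\[
\bigoplus_{H\in\A}H_1(M^H)\longrightarrow H_2(M)\longrightarrow H_2(T),
\]
whose first map sends a loop to the boundary of a tube around it. The group $H_2(O_T)$ maps onto $H_2(T)$, and it accounts for the first line of \eqref{eq:rels}. The group $H_1(M^H)$ is generated by loops in $O_H$ and by meridians of the layers $X\in\A^H$. When pushed off $H$, these have classes $\tau_H(v)$ and $z_X$ modulo $t_H$. Their tubes give the other two lines.
\end{proof}

For root systems, relations of this kind appear in Toledano Laredo's work on the trigonometric Casimir connection \cite{TL}.

\subsection{Quadratic cohomology}
The first obstruction below is similar in spirit to Falk's theorem that a matroid with quadratic Orlik--Solomon algebra is line-closed \cite{Falk}.

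\begin{proposition}\label{prop:obstruction}
Suppose that $H^*(M;\kk)$ is quadratic.
\begin{enumerate}
\item Every layer is the intersection of the members containing it.
\item For every layer $L$ and every $X\in\A^L$, there is $H\in\A$ such that $H\cap L$ is a single layer parallel to $X$.
\end{enumerate}
Consequently, every rank two minor of $\A$ satisfies \textup{(P)} and \textup{(C)}.
\end{proposition}
\begin{proof}
(1) Let $L$ be a counterexample of minimal codimension $c$, and let $L'\ne L$ be another component of $\bigcap_{H\supseteq L}H$. Choose layers $T=L_0\supsetneq L_1\supsetneq\dots\supsetneq L_c=L$. By minimality $L'\subseteq L_{c-1}$, so $L$ and $L'$ both belong to $\A^{L_{c-1}}$. By Lemma \ref{lem:span}, some member of $\A$ contains just one of them. Thus the members containing $L$ form a proper subset of those containing $L'$.

Let $v_1,\dots,v_{d-c}$ be a basis of $\Lambda_{L'}$. The $d+1$ classes
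\[
z_{L_1},\ \dots,\ z_{L_c},\ z_{L'},\ \tau_{L'}(v_1),\ \dots,\ \tau_{L'}(v_{d-c})
\]
are linearly independent in $H_1(M;\kk)$. Indeed, the first $c+1$ are sums of meridians over strictly increasing sets, and the others have independent images in $H_1(T;\kk)$. Evaluation on these classes is therefore a surjection $H^1(M;\kk)\to\kk^{d+1}$. By Proposition \ref{prop:hol}, the wedge product of any two of them lies in the image of $\partial$. So every quadratic relation of $H^*(M;\kk)$ maps to zero in $\bigwedge^2\kk^{d+1}$. We obtain a surjection of graded algebras $H^*(M;\kk)\to\bigwedge\kk^{d+1}$. But $H^{d+1}(M;\kk)=0$, because $M$ is affine of dimension $d$.

(2) The members of $\A^L$ parallel to $X$ are level sets $\{\chi=s\}$ of one primitive character of $L$, with $s$ in a finite set $\Sigma\subset\C^\times$. Each vector $e_H$ is supported either on these members or away from them. By Lemma \ref{lem:span}, the nonzero vectors of the first kind span $\kk^\Sigma$. They are $0/1$ vectors, so they also span $\C^\Sigma$. Each is the indicator vector of a coset of the $n$-th roots of unity, where $n$ is the number of components of $H\cap L$. If $n\ge2$, it is killed by the nonzero functional $f\mapsto\sum_{s\in\Sigma}s\,f(s)$ on $\C^\Sigma$. Hence $n=1$ for some $H$.

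Finally, consider a rank two minor $\A^L/T_X$. Replacing each member $H$ provided by (1) or (2) with the relevant component of $H\cap L$, we obtain (P) from (1) and (C) from (2).
\end{proof}

\section{Principal supersolvable toric arrangements}\label{sec:principal}

In \S\S\ref{subsec:symmetry}--\ref{subsec:descent}, $\A$ is principal and supersolvable, and $Y$ is a one-dimensional modular subtorus that is \emph{not} strict. Let $e\ge2$ be the least degree of a multisection, and let $\mu\subset Y$ be the subgroup of order $e$. An \textbf{invariant} layer means a $\mu$-invariant layer. We choose the characters $\chi_S$ of the sections $S$ so that they all restrict to the same isomorphism $Y\to\C^\times$.

\subsection{Cyclic symmetry}\label{subsec:symmetry}

\begin{lemma}\label{lem:symmetry}
A layer is invariant if and only if it lies in no section. Sections exist, and $\mu$ permutes them freely.
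\end{lemma}
\begin{proof}
Let $H,H'$ be horizontal members that are not parallel, and let $X$ be a component of $H\cap H'$. The minor $\A/T_X$ is principal, and the image of $Y$ is modular for it. In passing to this minor, degrees are divided by $g=|T_X\cap Y|$. By Lemma \ref{lem:rank2}(1), at most one degree other than $1$ occurs in the minor. So one of the degrees of $H$ and $H'$ divides the other. Parallel members have equal degrees. It follows that $e$ divides the degree of every multisection, so every member that is not a section is invariant.

By Lemma \ref{lem:principal}, a layer lying in no section is an intersection of invariant members, and is thus invariant. A layer in a section $S$ is not invariant, because $T_S\cap Y=1$. Points are not invariant, so sections exist. Finally, take $H$ above to be a section and $H'$ to have degree $e$. Then $g=1$, and Lemma \ref{lem:rank2}(3) shows that the $\mu$-translates of $H$ belong to $\A$.
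\end{proof}

\begin{lemma}\label{lem:curves}
Every invariant layer contains an invariant curve. If $C$ is an invariant curve, then the characters $\chi_S$ of all sections restrict to the same isomorphism $T_C\to\C^\times$.
\end{lemma}
\begin{proof}
A vertical layer contains a point $p$, hence the invariant curve $pY$. For the first claim, it therefore suffices to show that if $L$ is invariant and nonvertical, of dimension at least two, then $\A^L$ has an invariant member.

Let $n=|T_L\cap Y|\ge2$. The projection $L\to L'=LY/Y$ is an isogeny of degree $n$ onto a layer of $\A/Y$. The arrangement $(\A/Y)^{L'}$ is essential and principal, so it has members $X_1,X_2$ whose intersection is connected of codimension two. Their primitive characters $\theta_1,\theta_2$ are part of a basis of the character lattice of $L'$. The components of the preimage of $X_i$ in $L$ are members of $\A^L$. If one of them is not invariant, it lies in a section and so maps isomorphically to $X_i$. The preimage then has $n$ components, which means that $\theta_i$ is an $n$-th power in the character lattice of $L$. If this happened for both $i$, the quotient of the two character lattices would contain $(\Z/n)^2$. But this quotient has order $n$.

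The second claim is clear if $C$ is vertical. Otherwise, $\A^{CY}$ is a principal arrangement of rank two for which $Y$ is modular. In it, $C$ is a multisection and each $S\cap CY$ is a section. By Lemma \ref{lem:rank2}(1), these sections are parallel and each meets $C$ exactly once. The primitive characters $\chi_S|_{T_CY}$ therefore agree up to inversion. They agree on $Y$, so they are equal.
\end{proof}

\subsection{A strict subtorus}\label{subsec:strict}
Let $P$ be the subtorus generated by the $T_C$, where $C$ ranges over all invariant curves. There are vertical curves, so $Y\subseteq P$. A multisection contains an invariant curve, which is not vertical, so $P\ne Y$. By Lemma \ref{lem:curves}, all $\chi_S$ restrict to one character $y$ of $P$. We record two facts.

\begin{itemize}
\item[(a)] If a layer $L$ lies in no section, then $T_L\cap P\supseteq T_C$ for some invariant curve $C$, and $L\cap S$ is connected for every section $S$. In particular, if $T_L\cap P$ is finite, then $L$ lies in a section.
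\item[(b)] A layer lying in two distinct sections lies in a $P$-invariant member of $\A$.
\end{itemize}
Fact (a) follows from Lemmas \ref{lem:symmetry} and \ref{lem:curves}, which show that $\chi_S$ is primitive on $T_L$. For (b), let $X$ be a component of $S\cap S'$. Then $V=XY$ is a member of $\A$. The nontrivial character $\chi_S/\chi_{S'}$ is trivial on $T_V$, so $T_V$ is the identity component of its kernel. This character is also trivial on $P$, whence $P\subseteq T_V$.

The next proof borrows two ideas from matroid theory. One is to test modularity on circuits, as in Brylawski \cite{Bry}. The other is Lehman's recovery of the circuits of a connected matroid from those through one element \cite{Leh}.

\begin{proposition}\label{prop:modular}
The subtorus $P$ is modular.
\end{proposition}
\begin{proof}
We regard characters as vectors in $\Gamma\otimes\QQ$, and write $\Gamma_L$ for the subspace annihilating $T_L$. It is spanned by the characters of the members containing $L$. Given a layer $L$, let $L^+$ be the smallest $P$-invariant layer containing it. Thus $\Gamma_{L^+}$ is spanned by the characters of the $P$-invariant members containing $L$. Suppose that $LP\ne L^+$.

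Choose members containing $L$ whose characters form a basis of a complement of $\Gamma_{L^+}$ in $\Gamma_L$. Since $LP\ne L^+$, their restrictions to $P$ are linearly dependent. Let $H_1,\dots,H_k$ be a minimal subfamily with dependent restrictions, and write $\chi_i=\chi_{H_i}$. Let $L_0\supseteq L$ be the corresponding component of $H_1\cap\dots\cap H_k$.

The member $H_1$ is not $P$-invariant, so $\chi_1$ is nontrivial on $T_C$ for some invariant curve $C$. On $P$, the characters of the members containing $C$ span the annihilator of $T_C$, which is a hyperplane not containing $\chi_1|_P$. We can therefore choose members $H_{k+1},\dots,H_m\supseteq C$ such that $\chi_{k+1}|_P,\dots,\chi_m|_P$ is a basis of a complement of the span of $\chi_1|_P,\dots,\chi_k|_P$. Then $\chi_1,\dots,\chi_m$ are linearly independent. Their restrictions span the rational character space of $P$ and satisfy a single relation, which involves exactly the indices $1,\dots,k$.

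Let $X$ be a component of $L_0\cap H_{k+1}\cap\dots\cap H_m$. Both $XP$ and $L_0P$ have codimension one in $T$, so they are equal. For $i\le k$, let $X_i\supseteq X$ be the corresponding component of $\bigcap_{j\ne i}H_j$. The group $T_{X_i}\cap P$ is finite, so by (a) the layer $X_i$ lies in a section $S_i$. If all the $S_i$ were the same section $S$, then
\[
\chi_S\in\bigcap_{i\le k}\operatorname{span}\{\chi_j\mid j\ne i\}=\operatorname{span}\{\chi_{k+1},\dots,\chi_m\}.
\]
Then $\chi_S$ would be trivial on $T_C$, contrary to Lemma \ref{lem:curves}. So $X$ lies in two distinct sections, and by (b) it lies in a $P$-invariant member $V$. Now $L\subseteq L_0\subseteq XP\subseteq V$. Hence $\chi_V$ lies in $\operatorname{span}\{\chi_1,\dots,\chi_k\}\cap\Gamma_{L^+}=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:strict}
The subtorus $P$ is strict.
\end{proposition}
\begin{proof}
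Suppose first that $K=T_L\cap P$ is finite for some layer $L$. We show that $K=1$. Let $\X$ be the set of all layers $X$ with $T_X\cap P=K$. We can move within $\X$ as follows.

\smallskip
\emph{Claim.} Let $X\in\X$ have codimension one in a layer $U$ that lies in no section. Then $D=(T_U\cap P)^\circ$ is one-dimensional. If $H\in\A$ and $\chi_H$ is nontrivial on $D$, then every component of $H\cap U$ belongs to $\X$.
\smallskip

Indeed, $\dim D\le1$ since $K$ is finite, and $\dim D\ge1$ by (a). Let $X'\in\A^U$ be any layer with $T_{X'}\cap P$ finite. By (a), $X'$ lies in a section $S$ and equals the connected set $U\cap S$. Thus $T_{X'}\cap P=T_U\cap\ker y$, which is independent of $X'$. This applies to $X$ and to the components of $H\cap U$, and the claim follows.

Fix an invariant curve $C$. Choose a minimal layer $W$ such that $T_C\subseteq T_W$ and $W$ contains some $X\in\X$; note that $T$ has both properties. By Proposition \ref{prop:modular}, $XP$ is a layer. The component of $W\cap XP$ containing $X$ again has both properties, so $W\subseteq XP$.

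By (a), $X$ lies in a section $S$. Consider the layers $U$ with $X\subset U\subseteq W$ and $\dim U=\dim X+1$. They correspond to the one-dimensional flats of an essential hyperplane arrangement in the normal space of $X$ in $W$, so the groups $T_U$ generate $T_W$. Since $\chi_S$ is nontrivial on $T_C\subseteq T_W$, it is nontrivial on one such $T_U$. As $U\subseteq XP$, we have $T_U=T_XD$ with $D=(T_U\cap P)^\circ$. Hence $y$ is nontrivial on $D$. So $U$ lies in no section, and the claim applies to it.

If $D\ne T_C$, some member $H\supseteq C$ has $\chi_H$ nontrivial on $D$. By the claim, a component of $H\cap W$ then contains an element of $\X$. This component is $T_C$-invariant and smaller than $W$, a contradiction. So $D=T_C$. By the claim again, every member $H$ with $\chi_H$ nontrivial on $T_C$ contains an element of $\X$, and is therefore $K$-invariant.

Since $C$ was arbitrary, every member that is not $P$-invariant is $K$-invariant. The $P$-invariant members are $K$-invariant too. A point of $\A$ is an intersection of members by Lemma \ref{lem:principal}, so it is $K$-invariant. Thus $K=1$.

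For a general layer $L$, we induct on the dimension of $D=(T_L\cap P)^\circ$, which we may now assume positive. As $\A^L$ is essential, it has a member $X$ that is not $D$-invariant. Write $X=H\cap L$ with $H\in\A$, so that $T_X=T_L\cap\ker\chi_H$. Since $\chi_H$ maps $D$ onto $\C^\times$, we have $T_L\cap P=(T_X\cap P)D$. This group is connected by induction.
\end{proof}

\subsection{Descent}\label{subsec:descent}
By Lemma \ref{lem:symmetry}, $\mu$ permutes the members of $\A$. Their images form an arrangement $\ol\A$ in $T/\mu$ with $|\ol\A|<|\A|$. The map $M(\A)\to M(\ol\A)$ is a cyclic covering, and the layers of $\ol\A$ are the images of the layers of $\A$. In particular, images of modular subtori are modular, so $\ol\A$ is supersolvable.

Let $Z=\ker(y\colon P\to\C^\times)$. Then $P=Y\times Z$, so $Z$ is a subtorus of positive dimension. It maps isomorphically onto its image $\ol Z\subseteq T/\mu$.

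\begin{theorem}\label{thm:descent}
The arrangement $\ol\A$ is principal. The subtori $Z$ and $\ol Z$ are strict for $\A$ and $\ol\A$ respectively, and the bundles
\[
M(\A)\longrightarrow M(\A/Z)\qquad\text{and}\qquad M(\ol\A)\longrightarrow M(\ol\A/\ol Z)
\]
have homeomorphic fibers.
\end{theorem}
\begin{proof}
To show that $\ol\A$ is principal, we need for each layer $L$ of $\A$ and each $X\in\A^L$ a member $H$ with $H\mu\cap L\mu=X\mu$. It is enough that $H\cap L=X$ and that one of $H,L$ be invariant. So we may assume that $L$ lies in a section $S$. Then $XY\in\A^{LY}$, and we choose $H$ with $H\cap LY=XY$. This $H$ is vertical, hence invariant. Moreover $H\cap L=X$, because $S$ meets each coset of $Y$ exactly once.

Next let $L$ be any layer, and recall that $P$ is strict. If $L$ lies in a section $S$, then $LZ=LP\cap S$ is a layer and $T_L\cap Z=T_L\cap P$ is connected. Otherwise $T_L\supseteq T_C$ for an invariant curve $C$, and $P=T_C\times Z$. Then $LZ=LP$ is a layer, and $T_L\cap Z$ is a direct factor of the connected group $T_L\cap P$. So $Z$ is strict.

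In both cases $T_L\mu\cap Z\mu=(T_L\cap Z)\mu$. In the first case this holds because $T_L,Z\subseteq T_S$ and $T_S\cap\mu=1$, and in the second because $\mu\subseteq T_L$. Hence $\ol Z$ is strict. Finally, $T\to T/\mu$ maps each coset of $Z$ isomorphically onto a coset of $\ol Z$, and $M(\A)$ is the full preimage of $M(\ol\A)$. This identifies the fibers.
\end{proof}

Repeating the descent until no multisection remains, we obtain the following.

\begin{corollary}\label{cor:cover}
There is a finite subgroup $\nu\subset Y$ such that $\A$ is the full preimage of a principal supersolvable arrangement in $T/\nu$ for which $Y/\nu$ is strict. Thus $M(\A)\to M(\A/Y)$ is a fiberwise cyclic cover of a bundle with pure braid monodromy.
\end{corollary}

\subsection{Cohomology ring}

\begin{theorem}\label{thm:main}
For a supersolvable toric arrangement $\A$, the following are equivalent.
\begin{enumerate}
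\item $\A$ is principal.
\item $H^*(M(\A);\kk)$ is Koszul for every field $\kk$.
\item $H^*(M(\A);\kk)$ is quadratic for some field $\kk$.
\item Every rank two minor of $\A$ is strictly supersolvable.
\item $M(\A)$ is a rational $K(\pi,1)$, that is, its Bousfield--Kan $\QQ$-completion is aspherical.
\end{enumerate}
These conditions hold if $\A$ is strictly supersolvable.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. We induct on the rank and then on $|\A|$. Rank zero is trivial. Let $Y$ be a one-dimensional modular subtorus. By Lemmas \ref{lem:minors} and \ref{lem:principal}, the inductive hypothesis applies to the quotient of a principal supersolvable arrangement of the given rank by any nontrivial modular subtorus.

If $Y$ is strict, the fiber of $M(\A)\to M(\A/Y)$ is a punctured line. Its cohomology is concentrated in degrees zero and one, hence Koszul. Corollary \ref{cor:transfer} gives the result.

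If $Y$ is not strict, let $F$ be the common fiber in Theorem \ref{thm:descent}. By induction, the complements of $\ol\A$, $\ol\A/\ol Z$ and $\A/Z$ have Koszul cohomology. Corollary \ref{cor:transfer} for $\ol\A$ shows that $H^*(F;\kk)$ is Koszul. The same corollary for $\A$ then shows that $H^*(M(\A);\kk)$ is Koszul.

$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(4)$. The rank two minors are supersolvable by Lemma \ref{lem:minors}, and they satisfy (P) and (C) by Proposition \ref{prop:obstruction}. Apply Corollary \ref{cor:rank2}.

$(4)\Rightarrow(1)$ follows from Corollary \ref{cor:rank2} and Lemma \ref{lem:principal}.

Toric arrangement complements are formal \cite[Theorem 1.3]{Dup}, and a connected formal space of finite type is a rational $K(\pi,1)$ exactly when its rational cohomology is Koszul \cite{PY}. This gives $(2)\Rightarrow(5)\Rightarrow(3)$. Lastly, a strictly supersolvable arrangement satisfies (4) by Lemma \ref{lem:minors}.
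\end{proof}

\begin{corollary}\label{cor:ring}
If $\A$ is principal and supersolvable, then $H^*(M(\A);\Z)\cong\mathsf E/\mathsf I$. Here $\mathsf E$ is the exterior algebra on $H^1(T;\Z)\oplus\bigoplus_H\Z\omega_H$, and $\mathsf I$ is the ideal generated by the elements of degree two that annihilate all the elements \eqref{eq:rels}.
\end{corollary}
\begin{proof}
Let $R=H^*(M(\A);\Z)$. The map $\mathsf E\to R$ is onto modulo every prime, hence onto. By Proposition \ref{prop:hol}, its kernel in degree two is the degree two part of $\mathsf I$. Since $R$ is free, this kernel is compatible with tensoring by any field. By quadraticity, $\mathsf E/\mathsf I\to R$ becomes an isomorphism over every field. Its kernel is additively a direct summand, so it is zero.
\end{proof}

\subsection{Lower central series Lie algebra}
Let $G(\A)=\pi_1(M(\A))$, with lower central series $\gamma_jG(\A)$. Let $\lie(\A)=\bigoplus_{j\ge1}\gamma_jG(\A)/\gamma_{j+1}G(\A)$, and let $\varphi_j$ be the rank of its $j$-th piece.

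\begin{theorem}\label{thm:lcs}
Let $\A$ be a principal supersolvable toric arrangement.
\begin{enumerate}
\item The Lie algebra $\lie(\A)$ is torsion-free. It is the quotient of the free Lie algebra over $\Z$ on $\tau(\Lambda_T)\oplus\bigoplus_H\Z t_H$ by the relations
\[
[\tau_T(u),\tau_T(v)]=0,\qquad[t_H,\tau_H(w)]=0,\qquad\Bigl[t_H,\sum_{H'\supseteq X}t_{H'}\Bigr]=0,
\]
for $u,v\in\Lambda_T$, $H\in\A$, $w\in\Lambda_H$ and $X\in\A^H$.
\item There are positive integers $n_i$ with $\Poin(M(\A);t)=\prod_i(1+n_it)$, and
\[
\prod_{j\ge1}(1-t^j)^{\varphi_j}=\prod_i(1-n_it).
\]
\item The group $G(\A)$ is residually torsion-free nilpotent.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $M=M(\A)$. By Proposition \ref{prop:hol}, the presentation in (1) defines $\hol=\hol(\A)$. Since $H_*(M;\Z)$ is free, the enveloping algebra of $\hol\otimes\kk$ is the quadratic dual of $H^*(M;\kk)$, as in \cite{SY}. By Koszul duality, its Hilbert series is $1/\Poin(M;-t)$. The Poincar\'e--Birkhoff--Witt theorem then gives
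\begin{equation}\label{eq:pbw}
\prod_{j\ge1}(1-t^j)^{\dim\hol_j\otimes\kk}=\Poin(M;-t)
\end{equation}
for every field $\kk$. The exponents are thus independent of $\kk$, so $\hol$ is torsion-free.

The identity of $H_1(M;\Z)$ extends to a surjection $\hol\to\lie(\A)$ \cite{MP}. It is an isomorphism over $\QQ$ whenever $M$ is formal \cite{Sul}, which holds by \cite{Dup}. Its kernel is therefore torsion, hence zero. This proves (1).

In view of \eqref{eq:pbw}, for (2) we only need to factor $\Poin(M)$. We use Corollary \ref{cor:transfer} and the induction from the proof of Theorem \ref{thm:main}. If $Y$ is strict, then $\Poin(M)$ is the product of $\Poin(M(\A/Y))$ and a factor $1+nt$. Otherwise $\Poin(F)$ divides $\Poin(M(\ol\A))$, so it is a product of such factors. The same then holds for $\Poin(M)=\Poin(M(\A/Z))\Poin(F)$.

By (1), for (3) it suffices to prove residual nilpotence. We induct on the rank. Residual nilpotence passes to subgroups, so by Corollary \ref{cor:cover} we may assume that $Y$ is strict. The sections are then graphs of functions on $M(\A/Y)$, and $M\to M(\A/Y)$ is pulled back from a bundle of ordered configuration spaces, as in \cite[Proposition 3.2.3]{BCD}. So $G(\A)=\Phi\rtimes G(\A/Y)$, with $\Phi$ free and with trivial action on $H_1(\Phi)$. For such a product, \cite[Theorem 3.1]{FR} gives $\Phi\cap\gamma_jG(\A)=\gamma_j\Phi$ for all $j$. Both $\Phi$ and $G(\A/Y)$ are residually nilpotent, and therefore so is $G(\A)$.
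\end{proof}

\section{Arrangements that are not strictly supersolvable}\label{sec:examples}

\subsection{Rank three and higher}
For $m\ge1$, let $\A_m$ be the arrangement in $(\C^\times)^3$ formed by the components of
\[
x_1^2=1,\quad x_2^2=1,\quad x_1x_2=1,\quad x_1=x_2,\quad y^{2m}=1,\quad y^m=x_1,\quad y^m=x_2 .
\]
These are kernels of characters, so $\A_m$ is also a toric arrangement in the sense of \cite{BCD}.

\begin{proposition}\label{prop:example}
The arrangement $\A_m$ is principal and supersolvable, and
\[
\Poin(M(\A_m);t)=(1+(2m+1)t)(1+5t)^2 .
\]
For $m\ge2$, it is not strictly supersolvable.
\end{proposition}
\begin{proof}
The $y$-axis is modular by Remark \ref{rem:BD}. The quotient is the rank two arrangement of type C, for which the $x_2$-axis is strict. So $\A_m$ is supersolvable, and $\A_1$ is strictly supersolvable. In particular $\A_1$ is principal, and counting the punctures of the fibers gives $\Poin(M(\A_1))=(1+3t)(1+5t)^2$.

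On a layer of $\A_1$, some of the coordinates are free parameters. Each remaining coordinate is either a constant $\pm1$, a free coordinate, or the inverse of one. So on each layer $L$, the coordinate $y$ is either a constant $\pm1$ or a primitive character. The arrangement $\A_m$ is the preimage of $\A_1$ under $f(x_1,x_2,y)=(x_1,x_2,y^m)$. In the first case, $f^{-1}(L)$ consists of $m$ layers, distinguished by the value of $y$. In the second case it is a single layer, on which $y$ is again primitive.

Let $L$ be a layer of $\A_m$ and $X\in\A_m^L$. If $y$ is constant on $X$ but not on $L$, then a member $y=\zeta$ cuts $X$ out of $L$. Otherwise, write $f(X)=H\cap f(L)$ with $H\in\A_1$. Then $H$ is not one of $y=\pm1$, so $f^{-1}(H)$ is a member of $\A_m$, and $f^{-1}(H)\cap L=X$. Thus $\A_m$ is principal.

The two alternatives for $y$ also show that the subtorus $\{y=1\}$ is strict for $\A_m$. The base of the resulting bundle is $\C^\times$ with $2m$ points removed, and the fiber does not depend on $m$. The formula for the Poincar\'e polynomial now follows from the case $m=1$ and Corollary \ref{cor:transfer}.

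Let $m\ge2$, and suppose that the one-dimensional subtorus $Y$ with primitive cocharacter $(a_1,a_2,b)$ is strict. Then $|a_1\pm a_2|\le1$ and $|mb-a_i|\le1$. By symmetry we may assume $a_1=0$. Then $b=0$, so $Y$ is the $x_2$-axis. But for the layer $X=\{x_1x_2=1,\ x_2=y^m\}$, the set $XY=\{x_1y^m=1\}$ is not a layer. This is a contradiction.
\end{proof}

The product of $\A_m$ with copies of the arrangement $\{1\}\subset\C^\times$ is again principal and supersolvable. For $m\ge2$ it is not strictly supersolvable, by Lemma \ref{lem:minors}. So Theorems \ref{thm:main} and \ref{thm:lcs} cover arrangements beyond those of \cite{BCD} in every rank at least three. By Corollary \ref{cor:rank2}, no smaller rank is possible.

\subsection{The fiber}
For $q\ne0,\pm1$, let $\F_q$ be the arrangement of the eight curves
\[
x_i=1,\quad x_i=-1,\quad x_i=q\quad(i=1,2),\qquad x_1=x_2,\qquad x_1x_2=1 .
\]
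Its complement is the fiber of $M(\A_1)$ over $y=q$. Passing to such a fiber is the toric form of the first construction in \cite{LLM}.

\begin{corollary}
The ring $H^*(M(\F_q);\kk)$ is Koszul for every field $\kk$, although $\F_q$ is not supersolvable.
\end{corollary}
\begin{proof}
Koszulity follows from Theorem \ref{thm:main} for $\A_1$ and Corollary \ref{cor:transfer}. If a one-dimensional subtorus were modular for $\F_q$, then every point would lie on a member parallel to it. However, the point $(q^{-1},q)$ lies on no member $x_1=c$, the point $(q,q^{-1})$ lies on no member $x_2=c$, and the point $(1,-1)$ lies on neither $x_1=x_2$ nor $x_1x_2=1$.
\end{proof}

\end{document}
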